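# A short proof that fibrations of proper Lie groupoids are linearizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Fernandes proved that a fibration between proper Lie groupoids is linearizable around every saturated embedded submanifold, and over a tube if the fibration is proper. We give a short, self-contained proof: lift one vector field, average it, and integrate it. The proof uses no compatible metrics, no cleavages and no earlier linearization theorem. In an independent last section we reprove their existence theorem for fibred metrics without its splitting hypothesis.

## 1. Introduction

### The theorem

Manifolds are Hausdorff and second countable. In a Lie groupoid $G\rightrightarrows M$, the product $gh$ is defined when $s(g)=t(h)$, and $G^{(2)}$ is the manifold of such pairs. The groupoid is *proper* if $(t,s):G\to M\times M$ is a proper map. The *full* subgroupoid over $W\subset M$ is $G_W=s^{-1}(W)\cap t^{-1}(W)$. We write $\nu(N)$ for the normal bundle of a submanifold $N$, and $\nu(f)$ for the map of normal bundles induced by $df$.

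Let $S\subset M$ be an embedded submanifold which is *saturated*, meaning $s^{-1}(S)=t^{-1}(S)$. Differentiating the structure maps makes $\nu(G_S)\rightrightarrows\nu(S)$ a Lie groupoid. A *linearization of $G$ around $S$* is an isomorphism of Lie groupoids
$$\nu(G_S)\supset U\xrightarrow{\ \alpha\ }V\subset G$$
between full open subgroupoids containing $G_S$, which is the identity on $G_S$.

Call a morphism $\phi:\tilde G\to G$ *submersive* if both its base map $\phi_0:\tilde M\to M$ and the map
$$\hat\phi=(\phi,s):\tilde G\to G\times_M\tilde M$$
are submersions. Then $\phi$ is a submersion too. A *fibration* is a submersive morphism for which $\phi_0$ and $\hat\phi$ are surjective.

**Theorem 1.** *Let $G\rightrightarrows M$ be a proper Lie groupoid and $S\subset M$ a saturated embedded submanifold, not necessarily closed. There is a linearization $\alpha:U\to V$ of $G$ around $S$ with the following property.*

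*For every submersive morphism $\phi:\tilde G\to G$ with $\tilde G$ proper, there is a linearization $\tilde\alpha:\tilde U\to\tilde V$ of $\tilde G$ around $\tilde S=\phi_0^{-1}(S)$ such that*
$$\nu(\phi)(\tilde U)\subset U,\qquad \phi\circ\tilde\alpha=\alpha\circ\nu(\phi).$$
*If $\phi$ is a proper map, then $\tilde U=\nu(\phi)^{-1}(U)$ and $\tilde V=\phi^{-1}(V)$.*

This contains the main theorem of del Hoyo and Fernandes [dHF2, Theorem 4.2.3], together with their groupoid Ehresmann theorem [dHF2, Corollary 4.2.4]. It is slightly stronger: no surjectivity is assumed, and $\alpha$ does not depend on $\phi$.

### Previous work

Linearization of a single proper groupoid goes back to Weinstein [W] and Zung [Z]. It was simplified and extended by Crainic and Struchiner [CS] and by del Hoyo and Fernandes [dHF1]. The simplest proof I know is Meinrenken's [M, §4.4]. He applies the averaging formula of [CS] to an Euler-like vector field in the sense of Bursztyn, Lima and Meinrenken [BLM]. He treats one groupoid and closed $S$, and does not address fullness of the neighbourhoods.

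For general fibrations, the only proof I know is that of [dHF2]. When the base $G$ is a manifold, so that $\phi$ is a family of groupoids, averaging of vector fields is used by Crainic, Mestre and Struchiner [CMS] and by Lau and Mărcuț [LM, §6]. Lau and Mărcuț also note that a multiplicative Ehresmann connection lifts multiplicative vector fields. However, they show that a fibration between proper groupoids need not have such a connection.

### What is new

We follow Meinrenken's strategy and add two observations.

1. **A multiplicative vector field lifts even when no multiplicative connection exists.** The averaging formula of [CS] turns an $s$-projectable lift into a multiplicative lift, for any Haar system on $\tilde G$ (Lemma 4(c)).
2. **The maximal tubular neighbourhoods of Euler-like vector fields pull back exactly under proper maps** (Lemma 3(c)). Applied to $(t,s)$, this gives fullness. Applied to $\phi$, it gives the tube.

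The two proofs compare as follows.

| In [dHF2] | Here |
|---|---|
| 2-metrics, the gauge trick, and linearization by exponential maps, from [dHF1] | One first-order ODE and one integral |
| For split fibrations: semidirect products, and fibred Haar densities, connections and metrics | The one-line identity (5) |
| Reduction to the split case through a homotopy fibre product and local cleavages | Not needed |
| Shrinking arguments for injectivity and fullness, and a tube principle | Uniqueness for ODEs, and Lemma 3(c) |

Sections 2–4 prove Theorem 1. The known ingredients are credited and proved, including the existence of Haar systems (in the appendix). Only textbook facts on manifolds, ODEs and Lie groupoids are assumed.

Section 5 is not needed for Theorem 1. It proves the following statement, which is [dHF2, Theorem 3.2.2] when the fibration is split.

**Theorem 2.** *For every fibration $\phi:\tilde G\to G$ between proper Lie groupoids, split or not, there are 2-metrics on $\tilde G$ and $G$ making $\tilde G^{(2)}\to G^{(2)}$ a Riemannian submersion.*

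## 2. Rays of an Euler-like vector field

We write $X\sim_f X'$ if $df\circ X=X'\circ f$. A *horizontal lift* of $X'$ along a submersion $f$ is its lift to an arbitrarily chosen complement of $\ker df$. It is $f$-related to $X'$ and vanishes over the zeros of $X'$.

Let $N\subset P$ be an embedded submanifold. A chart $(x,y)$ is *adapted* if $N=\{y=0\}$ in it. A function *vanishes to second order* on $N$ if it and its differential vanish at all points of $N$.

A vector field $X$ on $P$ is *Euler-like along $N$* if $X|_N=0$ and, for every locally defined smooth function $u$ vanishing on $N$, the function $Xu-u$ vanishes to second order on $N$. Writing $u=\sum u_iy_i$ shows that it suffices to test the functions $y_i$ of one adapted chart around each point of $N$. Two facts follow.

**(E1)** If $N$ is closed, an Euler-like field exists. Use a partition of unity to patch the fields $\sum y_i\partial_{y_i}$ of adapted charts with the zero field on $P\setminus N$.

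**(E2)** Let $f$ be a submersion, let $X\sim_fX'$, and let $X'$ be Euler-like along $N'$. If $X$ vanishes on $f^{-1}(N')$, then it is Euler-like along $f^{-1}(N')$. Indeed, the $y$-coordinates for $N'$ pull back to $y$-coordinates for $f^{-1}(N')$.

A *ray* of an Euler-like field $X$ is a smooth curve $\gamma:[0,\ell)\to P$, with $0<\ell\le\infty$, that starts on $N$ and satisfies
$$\lambda\,\dot\gamma(\lambda)=X(\gamma(\lambda)).\tag{1}$$
Its *direction* is the class of $\dot\gamma(0)$ in $\nu(N)$. For $\lambda>0$, the solutions of (1) are the integral curves of $X$, with time $\log\lambda$.

**Lemma 3.** *Let $X$ be Euler-like along $N\subset P$.*

*(a) Each $v\in\nu(N)$ is the direction of a unique maximal ray $\gamma_v$. The set $U_X$ of those $v$ for which $\gamma_v(1)$ is defined is an open neighbourhood of $N$. The map $\alpha_X(v)=\gamma_v(1)$ is a diffeomorphism from $U_X$ onto an open set $V_X\subset P$, and is the identity on $N$.*

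*(b) Let $f:P\to P'$ be smooth, with $N=f^{-1}(N')$ and $X\sim_fX'$, where $X'$ is Euler-like along $N'$. Then $\nu(f)(U_X)\subset U_{X'}$ and $f\circ\alpha_X=\alpha_{X'}\circ\nu(f)$.*

*(c) If $f$ is moreover proper, then $U_X=\nu(f)^{-1}(U_{X'})$ and $V_X=f^{-1}(V_{X'})$.*

Parts (a) and (b) come from [BLM]; see also [M, §3]. The substitution below is the argument of Haj Saeedi Sadegh and Higson [HH], written in coordinates.

*Proof.* (a) In an adapted chart, $X=A(x,y)\,\partial_x+(y+B(x,y))\,\partial_y$, where $A$ vanishes on $N$ and $B$ vanishes there to second order. Near $\lambda=0$, a smooth curve starting on $N$ has the form $(x(\lambda),\lambda z(\lambda))$ with $x,z$ smooth. Its direction is $(x(0),z(0))$, and (1) becomes
$$\dot x=\lambda^{-1}A(x,\lambda z),\qquad \dot z=\lambda^{-2}B(x,\lambda z).\tag{2}$$
By Taylor's formula, both right-hand sides extend smoothly across $\lambda=0$. So (2) has a unique local solution with initial value $v$. Continuing the resulting curve by the flow of $X$ gives $\gamma_v$. By uniqueness, rays of direction zero are constant, and $\gamma_{cv}(\lambda)=\gamma_v(c\lambda)$ for $c>0$.

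Near a given point of $U_X$, and for small $\varepsilon>0$, the map $\alpha_X$ is the composite of the time-$\varepsilon$ map of (2), the map $(x,z)\mapsto(x,\varepsilon z)$, and the time-$\log(1/\varepsilon)$ flow of $X$. All three are diffeomorphisms between open sets. Hence $U_X$ is open and $\alpha_X$ is a local diffeomorphism. It is injective because two rays that agree at $1$ agree on $(0,1]$, and so have the same direction.

(b) The curve $f\circ\gamma_v$ is a ray of $X'$ with direction $\nu(f)v$.

(c) Since $f$ is proper, a solution $\delta$ of (1) stays in a compact set as long as $f\circ\delta$ does. So $\delta$ can be continued within $(0,\infty)$ as far as the solution $f\circ\delta$ can. With (b), this gives the first equality.

Part (b) also gives $V_X\subset f^{-1}(V_{X'})$. Conversely, suppose $f(p)=\gamma(1)$ for a ray $\gamma$ of $X'$. The solution $\delta$ of (1) with $\delta(1)=p$ exists on $(0,1]$, covers $\gamma$, and stays in the compact set $f^{-1}(\gamma[0,1])$. As $\lambda\to0$, it therefore accumulates at a point of $f^{-1}(\gamma(0))\subset N$. Since $V_X$ is a neighbourhood of $N$, there are $\varepsilon\in(0,1]$ and $v\in U_X$ with
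$$\delta(\varepsilon)=\gamma_v(1)=\gamma_{v/\varepsilon}(\varepsilon).$$
By uniqueness and maximality, $p=\gamma_{v/\varepsilon}(1)\in V_X$. ∎

## 3. Averaging

Every proper Lie groupoid has a *normalized Haar system* ([T], [C]; see the appendix). This is a family of probability measures $\mu^x$ on the fibres $t^{-1}(x)$ that is left invariant:
$$\int F(ga)\,d\mu^{s(g)}(a)=\int F(a)\,d\mu^{t(g)}(a).\tag{3}$$
It is given by a smooth density along the $t$-fibres, and $t$ is proper on the support of this density. We may therefore differentiate under the integral sign.

The differentials of the structure maps make $TG\rightrightarrows TM$ a groupoid. Its product $\xi\cdot\zeta$ is a linear function of the pair $(\xi,\zeta)\in T_{(g,h)}G^{(2)}$. A vector field $X$ on $G$ is *multiplicative* if $X:G\to TG$ is a groupoid morphism. This means that $X$ is $s$-related and $t$-related to one field $X_0$ on $M$, and that $X(gh)=X(g)\cdot X(h)$.

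Let $G$ be proper. Let $Y$ be a vector field on $G$ that is *$s$-projectable*, that is, $s$-related to some field on $M$. For $(g,a)\in G^{(2)}$ the vectors $Y(ga)$ and $Y(a)$ have the same source in $TM$. So we may define
$$D(g,a)=Y(ga)\cdot Y(a)^{-1}\in T_gG,\qquad \overline Y(g)=\int D(g,a)\,d\mu^{s(g)}(a).\tag{4}$$

**Lemma 4.** *(a) The vector field $\overline Y$ is multiplicative.*

*(b) Let $S$ be a saturated embedded submanifold. If $Y$ is Euler-like along $G_S$, then so is $\overline Y$, and its base field $\overline Y_0$ is Euler-like along $S$.*

*(c) If $\psi:G\to H$ is a morphism of Lie groupoids and $Y\sim_\psi Z$ with $Z$ multiplicative, then $\overline Y\sim_\psi Z$.*

Part (a) is from [CS] and part (b) is from [M].

*Proof.* (a) Put $\overline Y_0(x)=\int dt(Y(a))\,d\mu^x(a)$. The source of $D(g,a)$ is $dt(Y(a))$ and its target is $dt(Y(ga))$. Integrating and using (3), we see that $\overline Y$ is $s$-related and $t$-related to $\overline Y_0$. Next,
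$$D(gh,a)=D(g,ha)\cdot D(h,a).$$
As $a$ varies, the pair $(D(g,ha),D(h,a))$ stays in the vector space $T_{(g,h)}G^{(2)}$. By (3), its integral is $(\overline Y(g),\overline Y(h))$. The product is linear on this space, so $\overline Y(gh)=\overline Y(g)\cdot\overline Y(h)$.

(b) If $g\in G_S$, then $a$ and $ga$ lie in $G_S$, so $D(g,a)=0$. Thus $\overline Y$ vanishes on $G_S$ and $\overline Y_0$ vanishes on $S$. For a local function $u$ vanishing on $S$,
$$(\overline Y_0u-u)(x)=\int\big(Y(u\circ t)-u\circ t\big)\,d\mu^x .$$
The integrand vanishes to second order on $G_S=t^{-1}(S)$, so the integral vanishes to second order on $S$. Hence $\overline Y_0$ is Euler-like. So is $\overline Y$, by (E2) applied to $s$.

(c) Both $d\psi$ and $Z$ are groupoid morphisms, so
$$d\psi\big(D(g,a)\big)=Z\big(\psi(g)\psi(a)\big)\cdot Z\big(\psi(a)\big)^{-1}=Z\big(\psi(g)\big).\tag{5}$$
This does not depend on $a$, and $\mu^{s(g)}$ has mass one. ∎

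**Lemma 5.** *Let $G$ be proper and $X$ multiplicative, with $X$ Euler-like along $G_S$ and $X_0$ Euler-like along $S$. Then $\alpha_X:U_X\to V_X$ is a linearization of $G$ around $S$.*

Apart from fullness, this is [M, Lemma 4.2].

*Proof.* Write $\alpha_0:U_0\to V_0$ for the diffeomorphism given by $X_0$. The field $(X_0,X_0)$ on $M\times M$ is Euler-like along $S\times S$. Its rays are pairs of rays, so its diffeomorphism is $\alpha_0\times\alpha_0$. Apply Lemma 3(b) and (c) to the proper map $(t,s)$. We find that $\alpha_X$ covers $\alpha_0$ under both source and target, and that
$$U_X=\nu(G_S)_{U_0},\qquad V_X=G_{V_0}.$$
These are full open subgroupoids.

Let $v,w\in U_X$ be composable. The rays $s\circ\gamma_v$ and $t\circ\gamma_w$ of $X_0$ have the same direction, so they agree. The product $\gamma_v(\lambda)\gamma_w(\lambda)$ is thus defined wherever both factors are. It is a ray because $X$ is multiplicative, and its direction is $vw$ by the definition of the product in $\nu(G_S)$. At $\lambda=1$ we get $\alpha_X(vw)=\alpha_X(v)\alpha_X(w)$. ∎

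## 4. Proof of Theorem 1

The submanifold $S$ is closed in some open set $W\subset M$. Replace $G$ and $\tilde G$ by the full open subgroupoids $G_W$ and $\phi^{-1}(G_W)$. All hypotheses persist, and the conclusions for these subgroupoids imply those for $G$ and $\tilde G$. So we may assume that $S$ is closed.

**The base.** By (E1), choose a field on $M$ that is Euler-like along $S$. Let $Y$ be a horizontal lift of it along $s:G\to M$, and put $X=\overline Y$. By (E2) and Lemma 4(a),(b), the field $X$ satisfies the hypotheses of Lemma 5. So $\alpha=\alpha_X$ is a linearization of $G$. It does not depend on $\phi$.

**The lift.** Let $\tilde Y_0$ be a horizontal lift of $X_0$ along $\phi_0$. Both $X$ and $\tilde Y_0$ project to $X_0$, so $(X,\tilde Y_0)$ is a vector field on $G\times_M\tilde M$. Let $\tilde Y$ be a horizontal lift of this field along $\hat\phi$. Then
$$\tilde Y\sim_s\tilde Y_0,\qquad \tilde Y\sim_\phi X,\qquad \tilde Y=0\ \text{ on }\ \tilde G_{\tilde S}=\phi^{-1}(G_S).$$
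By (E2), $\tilde Y$ is Euler-like along $\tilde G_{\tilde S}$. Let $\tilde X$ be its average (4), for any normalized Haar system on $\tilde G$. By Lemma 4(a),(b) and Lemma 5, $\tilde\alpha=\alpha_{\tilde X}$ is a linearization of $\tilde G$ around $\tilde S$.

**Compatibility.** By Lemma 4(c), $\tilde X\sim_\phi X$. Lemma 3(b) gives $\nu(\phi)(\tilde U)\subset U$ and $\phi\circ\tilde\alpha=\alpha\circ\nu(\phi)$. If $\phi$ is proper, Lemma 3(c) gives $\tilde U=\nu(\phi)^{-1}(U)$ and $\tilde V=\phi^{-1}(V)$. ∎

**Remark.** In [dHF2, §5 and §6.4], the rigidity of compact Lie groupoids and the stacky Ehresmann theorem are deduced from the statement just proved. Those deductions apply unchanged.

## 5. Fibred metrics: proof of Theorem 2

The group $S_3$ acts on $G^{(2)}$ by permuting the vertices of commutative triangles. A *2-metric* [dHF1] is an $S_3$-invariant metric on $G^{(2)}$ for which the three face maps $(g,h)\mapsto g,\ h,\ gh$ are Riemannian submersions for some metric on $G^{(1)}=G$.

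We record a metric on a manifold $P$ by its dual, a positive definite section $\beta$ of $S^2TP$. A map $f$ is then a Riemannian submersion exactly when $f_*\beta(p)=\beta'(f(p))$ for all $p$. This condition is linear.

**Step 1: one groupoid.** We use a version of the gauge trick of [dHF1]. For $n=1,2$, let
$$E_n=\{a=(a_0,\dots,a_n)\in G^{n+1}: s(a_0)=\dots=s(a_n)\}.$$
The map $q:E_n\to G^{(n)}$ given by $q(a)=(a_0a_1^{-1},\dots,a_{n-1}a_n^{-1})$ is a surjective submersion. Its fibre through $a$ consists of the points $ab=(a_0b,\dots,a_nb)$. Under $q$, permuting the entries of $E_2$ induces the $S_3$-action, and omitting an entry induces a face map.

Choose metrics on the bundles $TM$ and $\ker ds$, and a smooth splitting $\sigma_g:T_{s(g)}M\to T_gG$ of $ds$. A tangent vector to $E_n$ is uniquely of the form $(\sigma_{a_i}w+\xi_i)_i$, with $w\in TM$ and $\xi_i\in\ker ds$. Declare its squared length to be $|w|^2+\sum_i|\xi_i|^2$, and let $\beta_n$ be the dual metric. Permutations are isometries, and omissions are Riemannian submersions. Put
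$$\eta_n(q(a))=\int q_*\beta_n(ab)\,d\mu^{s(a_0)}(b).$$
This is well defined by (3). It is smooth, and it is positive definite because $q$ is a submersion.

Let $\pi:E_2\to E_m$ be a permutation or an omission, inducing $\bar\pi:G^{(2)}\to G^{(m)}$. Then
$$\bar\pi_*\eta_2(q(a))=\int q_*\beta_m(\pi(a)b)\,d\mu^{s(a_0)}(b)=\eta_m\big(\bar\pi(q(a))\big).$$
So $\eta_2$ is dual to a 2-metric.

**Step 2: compatible measures.** Since $\phi$ is a fibration, inversion shows that $(\phi,t):\tilde G\to G\times_M\tilde M$ is a surjective submersion, where the fibre product is now taken over $t$. Let $K$ be the set of arrows that $\phi$ sends to units. It is the preimage of $\{(1_{\phi_0(x)},x)\}$ under this submersion. Thus $K\rightrightarrows\tilde M$ is a closed Lie subgroupoid, and so it is proper. The fibres of $(\phi,t)$ are the cosets $bK$.

Let $\kappa$ be a normalized Haar system on $K$. For a smooth function $F$ on $t^{-1}(x)\subset\tilde G$, invariance shows that $\int F(bk)\,d\kappa^{s(b)}(k)$ depends only on $\phi(b)$. Call it $F^\flat(\phi(b))$, and define
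$$\int F\,d\tilde\mu^x=\int F^\flat\,d\mu^{\phi_0(x)}.$$
This is Weil's formula; compare [BM, Theorem 5.1].

The $\tilde\mu^x$ are probability measures. They satisfy (3) because $\mu$ does. Integration against them preserves smooth dependence on $x$ and on parameters, since smooth functions descend smoothly along the surjective submersion $(\phi,t)$. These three properties are all that Step 1 uses. Moreover, $\phi_*\tilde\mu^x=\mu^{\phi_0(x)}$.

**Step 3: compatible metrics.** For $g\in\tilde G$ and $w\in T_{s(g)}\tilde M$, let $\tilde\sigma_gw$ be the horizontal lift of $(\sigma_{\phi(g)}d\phi_0w,\ w)$ along $\hat\phi$. Then $\tilde\sigma$ splits $ds$, and $d\phi\circ\tilde\sigma=\sigma\circ d\phi_0$.

Since $\phi_0$ and $\hat\phi$ are submersions, the maps $d\phi_0:T\tilde M\to TM$ and $d\phi:\ker ds\to\ker ds$ are fibrewise onto. Choose metrics on their domains making them fibrewise Riemannian submersions. Run Step 1 on $\tilde G$ with these metrics, with $\tilde\sigma$, and with $\tilde\mu$.

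The map $\tilde E_2\to E_2$ has differential $(w,\xi_i)\mapsto(d\phi_0w,d\phi\,\xi_i)$, so it is a Riemannian submersion. For $a\in\tilde E_2$ we obtain
$$\phi_*\tilde\eta_2(q(a))=\int q_*\beta_2\big(\phi(a)\phi(b)\big)\,d\tilde\mu^{s(a_0)}(b)=\eta_2\big(\phi(q(a))\big),$$
where the last equality uses $\phi_*\tilde\mu^x=\mu^{\phi_0(x)}$. Hence $\tilde G^{(2)}\to G^{(2)}$ is a Riemannian submersion. ∎

## Appendix: normalized Haar systems

This is the standard cut-off construction [T], [C]. Let $G$ be proper, and write $[A]=t(s^{-1}(A))$. This set is open if $A$ is open. By properness, it is closed if $A$ is compact.

Exhaust $M$ by compact sets $C_n\subset\operatorname{int}C_{n+1}$, with $C_{-1}=C_0=\emptyset$. For $n\ge1$, choose a smooth function $c_n\ge0$ that is positive on the compact set $C_n\setminus[\operatorname{int}C_{n-1}]$ and has compact support disjoint from $[C_{n-2}]$.

Each $[C_k]$ meets only finitely many of these supports. Hence $c=\sum c_n$ is smooth, and $t^{-1}(C_k)\cap s^{-1}(\operatorname{supp}c)$ is compact by properness. Every orbit contains a point where $c>0$: consider the first $C_n$ that it meets.

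Choose a positive density on $\ker dt$ along the units, and extend it by left translations to a density $\rho$ along the $t$-fibres. The function $I(x)=\int_{t^{-1}(x)}(c\circ s)\,\rho$ is smooth, positive and constant on orbits. Then $\mu^x=(c\circ s)\,\rho/I(x)$ is a normalized Haar system.
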